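# Pseudorandom Correlation Functions Cannot Be Built from Random Oracles or Generic Groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pseudorandom correlation function (PCF) lets two parties expand short keys into an unlimited supply of correlated randomness, without communicating. We prove that the random oracle model admits no PCF for string oblivious transfer (OT), correlated OT, or, over large fields, vector oblivious linear evaluation (VOLE) and multiplication triples. This remains true in the presence of ideal trapdoor permutations, generic bilinear groups, ideal homomorphic encryption and ideal obfuscation of oracle-free circuits. Quantitatively, a PCF for VOLE over $\mathbb F$ needs $\Omega(|\mathbb F|)$ queries per output, which matches the construction underlying SoftSpokenOT. For constant-size alphabets and key generation that makes no oracle queries, we give a complete characterization: a PCF exists in the random oracle model exactly when the two outputs are independent given their common part.

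## 1 Introduction

Secure computation consumes correlated randomness in bulk:

- *Boolean circuits* are evaluated using oblivious transfers.
- *Arithmetic circuits* are evaluated using multiplication triples.
- *Authentication and zero-knowledge protocols* use VOLE.

Pseudorandom correlation generators (Boyle et al., 2019) and functions (Boyle et al., 2020) remove the cost of distributing this randomness. Each party receives one short key and produces the rest locally. Known constructions rely on structured assumptions, such as variants of learning parity with noise or composite residuosity.

If the parties may communicate, a short setup and a hash function suffice for any polynomial number of OTs (Ishai et al., 2003). This suggests two questions.

**Question 1 (Silent extension from generic tools).** Is there a PCF for OT or VOLE from a random oracle? Do generic public-key tools help?

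**Question 2 (Compressible correlations).** Which correlations have a PCF in the random oracle model?

An example shows that hashing does achieve something. Give Bob two seeds $k_0,k_1$, and give Alice a random bit $\Delta$ together with $k_\Delta$. On a public input $z$, let $r_i$ be the first bit of $H(k_i,z)$. Bob outputs $u=r_0+r_1$ and $w=r_0$, and Alice outputs $v=r_\Delta$. Then $w=v+u\Delta$ over $\mathbb F_2$. Alice learns nothing about $u$, and Bob learns nothing about $\Delta$.

Roy (2022) extends this to $\Delta\in\mathbb F$ using $|\mathbb F|$ hash calls. Applications need exponentially large fields, where this cost is prohibitive. We show that it is unavoidable.

## 2 Compressing correlations: model and results

### 2.1 Generic oracles: motivation and background

Following Impagliazzo and Rudich (1989), we model a primitive by an ideal oracle and charge the adversary only for its queries. An attack with polynomially many queries is the standard barrier to fully black-box constructions.

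Their separation of key agreement from random oracles does not answer Question 1. The parties here start with correlated secrets, so an eavesdropper cannot find their common queries. Indeed, OT is possible in this setting once messages are allowed.

### 2.2 Our setting

A trusted dealer samples keys $a$ and $b$. Alice expands $a$ into $X_1,\dots,X_N$, and Bob expands $b$ into $Y_1,\dots,Y_N$. All three may query the oracle adaptively. A key should reveal no more about the other party's outputs than its holder's own outputs do.

Throughout, $\lambda$ is the security parameter, $S$ bounds the number of bits the dealer reads, and $T$ bounds the number of queries needed for one output.

### 2.3 Our contributions

1. **Impossibility for large alphabets.** Relative to any generic oracle, there is no PCF for string OT, correlated OT, or large-field VOLE, OLE or multiplication triples. The same holds for generators with $N\ge25S$ (Theorem 1 and Corollary 2). This answers Question 1 for these correlations.
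2. **A tight bound for VOLE.** For fields of polynomial size, the optimal number of queries per output is $\Theta(|\mathbb F|)$ (Corollary 2).
3. **Hashing into groups.** Both conclusions hold in generic bilinear groups equipped with a random hash into the group (Lemma 3).
4. **A dichotomy for constant alphabets.** We answer Question 2 for independent copies of a fixed correlation, when the dealer makes no queries (Theorem 4). This rules out bit OT, binary triples and noisy bits in that setting. Constant alphabets with an oracle-querying dealer remain open.

### 2.4 Proof ideas

A short setup cannot hide many outputs. If Bob's outputs were determined by what the dealer and Alice saw, Alice could recognize them by enumerating the dealer's possible views. So a typical output of Bob depends on oracle entries that only he sees.

Bob does not know which entries these are, but he needs to hit only one. He changes the answer to a random query and recomputes his output. With probability $\Omega(1/T)$, the output changes while the dealer's and Alice's computations are unaffected. The changed oracle is as likely as the true one, so the new output is also compatible with Alice's. For OT, Bob now knows both strings. For VOLE, he knows $\Delta$.

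Over a constant alphabet, such a rare success is no better than guessing. There we show that privacy forces each oracle bit to have nearly the same influence on the two outputs, even after conditioning on common knowledge. Two parties who sample bits according to influence, using the same coins, therefore sample the same bits. Eventually these bits nearly determine a statistic of Bob's output that should be hidden from Alice.

## 3 Related work

Beaver (1996) showed that OT cannot be extended information-theoretically, and extended it by non-black-box use of a one-way function. The black-box protocol of Ishai et al. (2003) sends about $\lambda$ bits per OT. Roy (2022) reduces this to $\lambda/k$ at a computational cost exponential in $k$. Corollary 2 shows that the silent VOLE inside that protocol is optimal in queries per output.

Orlandi, Scholl and Yakoubov (2021) construct PCFs from quadratic and composite residuosity. They interpret public random strings as ciphertexts of a homomorphic scheme. Generic oracles, as defined below, do not offer this ability.

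The closest negative result we know is due to Garg, Mahmoody, Masny and Meckler (2018), who show that black-box OT extension from symmetric primitives needs an additional round. A PCF poses a different problem: its dealer may query the oracle, and converting its outputs to chosen-input OTs takes further messages. Dujmovic and Hajiabadi (2024) rule out OT extension with nearly optimal sender communication. Hoover, Persiano and Yeo (2026) study the communication complexity of secure computation from a random oracle. We did not have access to the statements in that preprint and cannot exclude overlap in the random oracle case.

Several of our tools are borrowed. Singular functions of a correlation are used to study secure non-interactive reductions by Agarwal et al. (2022) and Khorasgani, Maji and Nguyen (2022). Querying influential variables until little variance remains is the method of Aaronson and Ambainis (2014). Claim A.2 is the standard Poincaré inequality for random transpositions.

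## 4 Preliminaries

A *correlation* is a distribution $\mu$ on pairs $X=(X_1,\dots,X_N)$, $Y=(Y_1,\dots,Y_N)$. We write $\mathcal R_j$ for the support of $(X_j,Y_j)$. Sampling conditionally on a value outside the support returns $\bot$.

Query strings have bounded length, so oracles are finite objects. Resource bounds hold for all keys and all sequences of oracle answers. Distinguishers are randomized and have unbounded running time.

### 4.1 Cryptographic preliminaries

**Definition 1 (Generator).** A generator consists of a randomized dealer $\mathsf{Gen}$, deterministic algorithms $A,B$, and a public random string $z$. The string $z$, the dealer's coins and the oracle $\mathcal O$ are independent. The outputs are
$$(a,b)\leftarrow\mathsf{Gen}^{\mathcal O},\qquad X_j=A^{\mathcal O}(a,z,j),\qquad Y_j=B^{\mathcal O}(b,z,j).$$
The generator is *$(q,\varepsilon)$-secure* for $\mu$ if no $q$-query algorithm distinguishes any of the following pairs with advantage greater than $\varepsilon$.

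- **Correctness.** $(z,X,Y)$ and $(z,X^*,Y^*)$, where $(X^*,Y^*)\sim\mu$ is fresh.
- **Privacy against Alice.** $(z,a,Y)$ and $(z,a,Y^*)$, where $Y^*\sim\mu(\cdot\mid X)$.
- **Privacy against Bob.** $(z,b,X)$ and $(z,b,X^*)$, where $X^*\sim\mu(\cdot\mid Y)$.

In each pair, the first experiment is *real* and the second is *ideal*. The generator has *cost $(S,T)$*, where $S,T\ge1$, if the dealer reads at most $S$ bits of coins and oracle answers, and each output takes at most $T$ queries. We count at least one bit for each dealer query.

**Definition 2 (PCF).** A PCF for a family $(\mu_N)$ consists of polynomial-time algorithms $\mathsf{Gen},A,B$ that do not depend on $N$. For independent uniform $z_1,\dots,z_N\in\{0,1\}^\lambda$, set $X_j=A^{\mathcal O}(a,z_j)$ and $Y_j=B^{\mathcal O}(b,z_j)$. For all polynomials $N$ and $q$, the resulting generator must be $(q,\mathrm{negl}(\lambda))$-secure for $\mu_N$.

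This is the weak, random-input notion. Our impossibility results therefore also cover chosen inputs.

## 5 Large alphabets

### 5.1 Definitions

**Definition 3 (Generic oracle).** Fix a finite set $U$ of *objects*, a length $\ell\ge\lambda+\log_2|U|$, an arbitrary function $\Phi$ and an arbitrary predicate $\Psi$. Sample the following uniformly and independently:

- a function $H$ with values in $\{0,1\}^\lambda$;
- an injection $\mathrm{lab}:U\to\{0,1\}^\ell$;
- a permutation $\pi_o$ of $\{0,1\}^\lambda$ for each $o\in U$.

The oracle answers four kinds of queries, where $l_i=\mathrm{lab}(o_i)$.

- $\mathsf{Hash}(x)$ returns $H(x)$.
- $\mathsf{Op}(l_1,\dots,l_r;x)$, for $0\le r\le2$, computes $\Phi(o_1,\dots,o_r;x)$. If the result is an object, it returns its label. If the result is a string, it returns that string. The answer indicates which case occurred.
- $\mathsf{Fwd}(l_1;x)$ returns $\pi_{o_1}(x)$.
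- $\mathsf{Inv}(l_1,l_2;y)$ returns $\pi_{o_1}^{-1}(y)$ if $\Psi(o_1,o_2)=1$, and $\bot$ otherwise.

A query returns $\bot$ if one of its label arguments is outside the image of $\mathrm{lab}$.

Besides the random oracle, this includes the following primitives, separately or together.

| Primitive | Objects | Role of $\Phi$ and $\Psi$ |
|---|---|---|
| Trapdoor permutations | public and secret keys | key generation; $\Psi$ tests that keys match |
| Generic bilinear group | $\{1,2,\mathsf T\}\times\mathbb Z_p$ | generators, group operations, pairing |
| Homomorphic encryption | keys; triples (key, bit, nonce) | encryption, NAND, decryption |
| Obfuscation | pairs (oracle-free circuit, nonce) | obfuscation, evaluation |

**Definition 4 (Separated correlation).** A correlation is *$\kappa$-separated* if both conditions hold.

1. Given $X$, the variables $Y_j$ are independent, and each takes every value with probability at most $1/2$.
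2. For every $y$ in the support of $Y$, every $j$ and every $y'\ne y_j$,
$$\Pr[(X_j,y')\in\mathcal R_j\mid Y=y]\le\kappa.$$

Here are the standard examples. In each, the outputs are uniform subject to the stated constraints.

| Correlation | $X_j$ | $Y_j$ | $\kappa$ |
|---|---|---|---|
| OT of $m$-bit strings | $(s_{j0},s_{j1})$ | $(u_j,s_{ju_j})$ | $2^{-m}$ |
| VOLE, with $u_j$ in a subfield of $\mathbb F$ | $(\Delta,v_j)$ | $(u_j,v_j+u_j\Delta)$ | $1/\lvert\mathbb F\rvert$ |
| OLE | $(\Delta_j,v_j)$ | $(u_j,v_j+u_j\Delta_j)$ | $1/\lvert\mathbb F\rvert$ |
| Multiplication triples | additive share of $(c_j,d_j,c_jd_j)$ | the other share | $1/\lvert\mathbb F\rvert$ |

Correlated OT is VOLE over $\mathbb F_{2^\lambda}$ with subfield $\mathbb F_2$.

Condition 1 is immediate in each case. For condition 2 in OT, a second compatible output must contain the string that Bob did not choose. In the other cases, subtract the constraints for $y_j$ and $y'$. The result is either a contradiction or a nonconstant affine equation in field elements that are uniform given $Y$.

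### 5.2 Attacks on generators

Regard the oracle's randomness as a family $\Sigma$ of independent *tables*: the labelling, each $\pi_o$, and each single value $H(x)$. Table $k$ is a uniform injection into a set $L_k$ of at least $2^\lambda$ strings. For $H(x)$, the domain is a single point.

An *entry* is a domain point together with its image, which we call its *string*. A query that returns a hash value, a label or a permutation value *exposes* the corresponding entry. For $\mathsf{Inv}$, the string of that entry is $y$. Other queries expose nothing.

A *swap* $\theta=(k,\{l,l'\})$ exchanges two strings in the range of table $k$. We denote the result by $\Sigma^\theta$. Anyone who has exposed an entry of table $k$ can simulate the swapped oracle query for query:

- For $H(x)$, exchange the two strings in answers to $\mathsf{Hash}(x)$.
- For the labelling, exchange them in all label arguments and returned labels.
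- For $\pi_o$, exchange them in answers to $\mathsf{Fwd}$ and inputs to $\mathsf{Inv}$, whenever the first argument is $\mathrm{lab}(o)$.

> **Algorithm 1: Bob's attack.** The input is $(z,b)$ and a challenge $X'$.
>
> 1. Choose $j\in[N]$ and $t\in[T]$ uniformly, and compute $Y_j$.
> 2. Reject if that computation has no $t$-th query, or if this query exposes nothing. Otherwise, let it expose string $l$ of table $k$.
> 3. Choose $l'\in L_k$ uniformly. Recompute the $j$-th output with $l$ and $l'$ swapped, obtaining $Y'$.
> 4. Accept if $Y'\ne Y_j$ and $(X'_j,Y')\in\mathcal R_j$.

**Theorem 1 (Lower bound for generic oracles).** Let $\mu$ be $\kappa$-separated. Suppose that, relative to a generic oracle, $\mu$ has an $(NT,\varepsilon)$-secure generator of cost $(S,T)$ with $N\ge25S$. Then, with $Q=S+2T$,
$$3\varepsilon+\kappa+4Q\,2^{-\lambda}\ \ge\ \frac1{16T}.$$

**Corollary 2.** The following hold relative to every generic oracle.

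1. There is no PCF for OT of $\omega(\log\lambda)$-bit strings, or for VOLE, OLE or triples over fields of superpolynomial size.
2. If $|\mathbb F|\le\mathrm{poly}(\lambda)$, every PCF for VOLE over $\mathbb F$ has $T\ge(1-o(1))|\mathbb F|/16$, and $T=O(|\mathbb F|)$ is achievable.

Both statements are proved in Appendix A.1.

#### 5.2.1 A variant with hashing into the group

**Lemma 3.** Consider a random oracle together with a generic bilinear group of prime order $p$. Add a query that maps $(i,x)$, for $i\in\{1,2\}$, to $\mathrm{lab}(i,e(i,x))$, where $e$ is a hidden random function into $\mathbb Z_p$. Theorem 1 holds for this oracle with $2Q^2/p$ added to the left-hand side. Hence Corollary 2 holds when $p$ is superpolynomial.

The proof is in Appendix A.2.

## 6 Constant alphabets

### 6.1 Definitions

In this section $\mu$ is a fixed distribution on a finite set $\mathcal X\times\mathcal Y$, with fully supported marginals. The target correlation is $\mu^{\otimes N}$, the only oracle is $H$, and the parties always output elements of $\mathcal X$ and $\mathcal Y$.

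**Definition 5 (Trivial correlation).** The *common part* $W$ of $(X,Y)\sim\mu$ is the connected component containing the edge $(X,Y)$ in the bipartite support graph of $\mu$ (Gács and Körner, 1973). We call $\mu$ *trivial* if $X$ and $Y$ are independent given $W$.

Bit OT, binary triples, and uniform bits with correlation strictly between $0$ and $1$ are all nontrivial.

### 6.2 Characterization

**Theorem 4 (Dichotomy).** In the random oracle model, $(\mu^{\otimes N})_N$ has a PCF whose dealer makes no queries if and only if $\mu$ is trivial.

More precisely, for every nontrivial $\mu$ there are $c,C>0$ with the following property. Consider algorithms as in Definition 2, with $s$-bit keys that are jointly independent of $H$, and with $T$ queries per output. Put $K=\lambda T$. If the $N$-output generator is $(CNK^2,\varepsilon)$-secure, then
$$\sqrt{2s/N}+4\varepsilon\ \ge\ c/K^2 .$$

The proof is in Appendix B.

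## 7 Conclusion

Silent extension of the standard large-alphabet correlations requires more than generic hashing, groups or encryption. Two cases are not settled here. The first is constant alphabets with a dealer who queries the oracle. The second is a setup that reads $\Omega(N)$ bits but produces short keys. A lower bound for that case would bear on interactive OT extension with sublinear communication.

## A Proofs for large alphabets

### A.1 Proof of the lower bound

We may assume $2^\lambda\ge2Q$, since otherwise Theorem 1 is immediate. Put $\nu=2Q\,2^{-\lambda}$. Fix $j$, and consider three runs: the dealer's, Alice's computation of $X_j$, and Bob's computation of $Y_j$.

A label argument is *known* if it was returned as a label earlier in the same run or, for Alice and Bob, in the dealer's run. In the *cautious* version of the three runs, every query with an unknown label argument is answered by $\bot$. The cautious runs are *clean* if no unknown argument lies in the image of $\mathrm{lab}$. Clean cautious runs coincide with the actual runs.

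Let $\omega\in\{0,1\}^S$ record the coins and answers in the dealer's cautious run. Let $\tau$ be Alice's cautious transcript, and let $D$ be the set of entries exposed by these two runs. Write $\hat X,\hat Y$ for the cautious outputs.

**Claim A.1.**

1. The runs are clean with probability at least $1-\nu$.
2. A cautious run is unchanged if we modify $\Sigma$ while preserving the entries exposed by that run and by the dealer.
3. Given $(z,\omega,\tau)$, the set $D$ is determined, and $\Sigma$ is uniform among the families of tables that contain $D$.

*Proof.* By induction on the queries, the object behind each known label is determined by the preceding transcript, including the dealer's. Indeed, it was obtained by applying $\Phi$ to a query string and to objects that were already determined.

So the preceding transcript either determines the next cautious answer, or determines a single forward or backward table lookup that gives it. In the latter case the answer determines the exposed entry. This proves (2). It also shows that, for fixed $z$ and dealer coins, observing $(\omega,\tau)$ is the same event as $\Sigma$ containing $D$. This proves (3).

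For (1), condition on the preceding transcript, and suppose it exposes $i$ labels. A given unknown string lies in the image of $\mathrm{lab}$ with probability
$$\frac{|U|-i}{2^\ell-i}\le2^{-\lambda}.$$
The three runs contain at most $2Q$ label arguments. ∎

Define
$$\alpha_j=1-\mathbb E\Big[\max_y\Pr[\hat Y=y\mid z,\omega,\tau]\Big].$$
Call a string of table $k$ *free* if it is not the string of an entry of that table in $D$. For a swap $\theta=(k,\{l,l'\})$, put $w_\theta=1/|L_k|$. Let $E_\theta$ be the event that $l$ and $l'$ are free and $\hat Y(\Sigma^\theta)\ne\hat Y(\Sigma)$. Here $z$ and the dealer's coins are held fixed.

**Claim A.2.** $\sum_\theta w_\theta\Pr[E_\theta]\ge\alpha_j/4$.

*Proof.* Condition on $(z,\omega,\tau)$. Table $k$ has $n_k\ge|L_k|-Q\ge|L_k|/2$ free strings. Permute the free strings of every table uniformly and independently, obtaining $\Sigma'$. These permutations act transitively on the families containing $D$, so $\Sigma'$ is an independent copy of $\Sigma$. Hence
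$$\Pr[\hat Y(\Sigma)\ne\hat Y(\Sigma')]\ge1-\max_y\Pr[\hat Y=y].$$

Generate each permutation by a Fisher–Yates shuffle of a uniformly ordered list of the free strings. For table $k$ this takes $n_k-1$ steps. Each step is either the identity or, conditionally on being nontrivial, a uniform swap of two free strings. For every fixed sequence of steps, each intermediate family has the distribution of $\Sigma$. A union bound over the steps gives
$$\Pr[\hat Y(\Sigma)\ne\hat Y(\Sigma')]
\le\sum_k\frac{n_k-1}{\binom{n_k}2}\sum_{\theta\text{ in table }k}\Pr[E_\theta]
\le4\sum_\theta w_\theta\Pr[E_\theta].$$
Averaging over the conditioning proves the claim. ∎

Call $\Sigma$ *good*, for the given $z$ and coins, if the runs are clean and $(\hat X,\hat Y)\in\mathcal R_j$. Let $\beta_j$ be the probability that $\Sigma$ is not good.

**Claim A.3.** Conditionally on choosing $j$, Algorithm 1 accepts in the real experiment with probability at least $\alpha_j/(4T)-2\beta_j$.

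*Proof.* Swapping free strings changes neither the dealer's nor Alice's cautious run. So $E_\theta$ is invariant under the measure-preserving involution $\Sigma\mapsto\Sigma^\theta$.

On $E_\theta$, Claim A.1(2) implies that Bob's cautious run exposes an entry of table $k$ whose string is $l$ or $l'$. He exposes at most $T$ entries, and an entry of table $k$ takes part in fewer than $|L_k|$ swaps. Therefore, pointwise,
$$\sum_\theta w_\theta\mathbf 1_{E_\theta}\le T.\tag{1}$$

Suppose that $E_\theta$ holds and that both $\Sigma$ and $\Sigma^\theta$ are good. Then Algorithm 1 selects $\theta$ with probability at least $w_\theta/T$. When it does, it computes $Y'=\hat Y(\Sigma^\theta)\ne Y_j$. Alice's output is the same under both oracles, so $(X_j,Y')\in\mathcal R_j$ and the algorithm accepts.

Selections of different swaps are disjoint events. By the involution,
$$\Pr[E_\theta,\ \Sigma^\theta\text{ not good}]=\Pr[E_\theta,\ \Sigma\text{ not good}].$$
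The acceptance probability is thus at least
$$\frac1T\sum_\theta w_\theta\Big(\Pr[E_\theta]-2\Pr[E_\theta,\ \Sigma\text{ not good}]\Big).$$
Claim A.2 and (1) complete the proof. ∎

Let $\alpha=\frac1N\sum_j\alpha_j$.

**Claim A.4.** Alice has an $NT$-query distinguisher with advantage at least $3/8-\alpha-\nu$.

*Proof.* Alice computes all her outputs and records the transcripts $\tau_1,\dots,\tau_N$. For each $\omega'\in\{0,1\}^S$ she forms a candidate vector. Its $j$-th coordinate is a most likely value of Bob's $j$-th cautious output given $(z,\omega',\tau_j)$, and is arbitrary if this condition has probability zero. Forming the candidates takes no further queries.

Let $Z$ be the largest fraction of coordinates on which a candidate agrees with the challenge, with $Z=0$ for the challenge $\bot$. She accepts with probability $Z$.

In the real experiment, the candidate $\omega'=\omega$ gives $\mathbb EZ\ge1-\alpha-\nu$. In the ideal experiment, condition on everything except the challenge. Definition 4(1) and Fact C.1 give
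$$\mathbb EZ\le\frac12+\sqrt{\frac{S\ln2}{2N}}\le\frac58.\qquad∎$$

*Proof of Theorem 1.* If $\alpha<1/4$, Claim A.4 gives $\varepsilon+\nu\ge1/8$, which suffices.

Suppose $\alpha\ge1/4$. Correctness and Claim A.1 give $\beta_j\le\varepsilon+\nu$. By Claim A.3, Algorithm 1 accepts in the real experiment with probability at least $1/(16T)-2\varepsilon-2\nu$.

In the ideal experiment, condition on everything except the challenge. This fixes $Y$, $j$ and $Y'$, so by Definition 4(2) the algorithm accepts with probability at most $\kappa$. It makes at most $2T\le NT$ queries. Hence $3\varepsilon+\kappa+2\nu\ge1/(16T)$. ∎

*Proof of Corollary 2.* For a PCF, $S$ and $T$ are polynomials that do not depend on $N$. Taking $N=25S$ gives $\kappa\ge1/(16T)-\mathrm{negl}(\lambda)$. This proves both lower bounds.

The upper bound is the construction of Roy (2022). Bob receives independent $\lambda$-bit seeds $(k_c)_{c\in\mathbb F}$. Alice receives a uniform $\Delta$ and every seed except $k_\Delta$. Derive a subfield element $r_c$ from $H(k_c,z)$, and set
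$$u=\sum_cr_c,\qquad w=\sum_cc\,r_c,\qquad v=\sum_{c\ne\Delta}(c-\Delta)r_c.$$
Then $w=v+u\Delta$. The linear map $(r_c)\mapsto(u,w)$ is onto, which gives correctness. Bob's key is independent of $\Delta$. The value $r_\Delta$ hides $u$ from Alice unless she guesses $k_\Delta$ or two inputs collide. ∎

### A.2 Proof for hashing into the group

*Proof of Lemma 3.* For each fixed $e$ the oracle is generic. Define $\alpha_j$ and $\beta_j$ for that oracle, and average them over $e$. Algorithm 1 does not depend on $e$, so Claim A.3 holds for the averages.

The distinguisher of Claim A.4 does depend on $e$. We let Alice form her candidates using an independent copy $e'$. This does not affect the bound in the ideal experiment.

For the real experiment we use the symbolic simulation of Shoup (1997). Fix $j$. Every group element returned in the three cautious runs is a polynomial of degree at most two in the values of $e$. Simulate the runs by giving distinct polynomials, and elements of different groups, distinct random labels. The simulated runs are independent of $e$.

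They can be coupled to the true cautious runs so that they agree unless two distinct polynomials in the same group take the same value. There are at most $Q$ polynomials, so by the Schwartz–Zippel lemma this has probability at most $\binom Q2\cdot 2/p\le Q^2/p$.

It follows that the laws of $(e,z,\omega,\tau,\hat Y)$ and $(e',z,\omega,\tau,\hat Y)$ are each within $Q^2/p$ of the same product law. So replacing $e$ by $e'$ lowers the probability of a correct $j$-th prediction by at most $2Q^2/p$. The rest of the proof is unchanged. ∎

## B Proofs for constant alphabets

### B.1 The construction

Suppose $\mu$ is trivial. Give both parties a common $\lambda$-bit seed, and give each a private one. On input $z$, they sample $W$ by hashing $z$ with the common seed. Each then samples its output conditionally on $W$ by hashing $z$ with its private seed.

Since $\mu(\cdot\mid X)=\mu(\cdot\mid W)$ for Bob's output, and symmetrically for Alice's, the real and ideal experiments agree up to negligible rounding errors. The only exceptions are collisions among seeds or inputs, and queries that guess a seed the distinguisher was not given. These have negligible probability.

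### B.2 Proof of the lower bound

Suppose $\mu$ is nontrivial. All constants below depend only on $\mu$.

**Claim B.1.** There are $\rho\in(0,1)$, $v>0$ and nonconstant functions $f:\mathcal X\to[-1,1]$, $g:\mathcal Y\to[-1,1]$ such that, under $\mu$,
$$\mathbb E[g(Y)\mid X]=\rho f(X),\qquad\mathbb E[f(X)\mid Y]=\rho g(Y),\qquad\mathbb E\,g(Y)^2=v.$$

*Proof.* The operator $f\mapsto\mathbb E[f(X)\mid Y]$ has singular values in $[0,1]$. A singular pair has value $1$ exactly when $f(X)=g(Y)$ almost surely, that is, when both are the same function of $W$.

If all other singular values were $0$, then $\mathbb E[f(X)\mid Y]=\mathbb E[f(X)\mid W]$ for every $f$, and $\mu$ would be trivial. So there is a singular pair with value $\rho\in(0,1)$. It is orthogonal to the constants. Scale both functions by a common factor. ∎

View $H$ as a finite string of independent uniform bits. Each evaluation reads at most $K=\lambda T$ of them. For keys $(a,b)$ and a single uniform input $z$, put
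$$F(H)=f(A^H(a,z)),\qquad G(H)=g(B^H(b,z)).$$
Let $d>0$ be the least gap between distinct values of $g$, and set
$$R=\left\lceil\frac{16K^2}{d^2v}\right\rceil,\qquad\delta=\sqrt{2s/N}+4\varepsilon.$$

An *exploration by Alice* is a randomized algorithm that receives $(a,z)$ and reads at most $R+K+K^2$ oracle bits. Its view $V$ consists of its input, coins and answers. Explorations by Bob are defined symmetrically. Choose $C$ so that $CK^2\ge R+2K+K^2$ for all $K\ge1$.

The next claim lets a test use the other party's key, although the exploration cannot.

**Claim B.2.** For every exploration by Alice and every function $\varphi$ with values in $[-1,1]$,
$$\mathbb E[\varphi(b,V)(G-\rho F)]\le\delta.$$
Likewise, $\mathbb E[\varphi(a,V)(F-\rho G)]\le\delta$ for every exploration by Bob.

*Proof.* Given the challenge $(y_j)$, Alice computes each $X_j$. She runs the exploration on each $z_j$ with fresh coins, obtaining $V_j$. She then computes
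$$Z=\max_{b'\in\{0,1\}^s}\frac1N\sum_j\varphi(b',V_j)\big(g(y_j)-\rho f(X_j)\big)\in[-2,2]$$
and accepts with probability $(Z+2)/4$.

In the real experiment, the choice $b'=b$ shows that $\mathbb EZ$ is at least the expectation in the claim.

In the ideal experiment, condition on everything except the challenge. For each $b'$ the summands are independent, have mean zero by Claim B.1, and lie in intervals of length at most $2$. Fact C.1 gives $\mathbb EZ\le\sqrt{2s/N}$.

By privacy, the two values of $\mathbb EZ$ differ by at most $4\varepsilon$. The proof for Bob is symmetric. ∎

Let $H^x$ be $H$ with bit $x$ flipped, and put
$$L_xF(H)=\frac{F(H)-F(H^x)}2.$$
This lies in $[-1,1]$, and it vanishes unless the evaluation on $H$ reads $x$. For a partial assignment $\sigma$, define
$$I_x(F\mid\sigma)=\mathbb E[(L_xF)^2\mid\sigma]$$
when $x$ is unassigned, and $I_x(F\mid\sigma)=0$ otherwise. Expectations given $\sigma$ are over a uniform completion of $\sigma$, with $(a,b,z)$ fixed. Note that $\sum_xI_x(F\mid\sigma)\le K$.

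> **Algorithm 2: sampling by influence.**
>
> 1. Start with the empty assignment $\sigma_0$.
> 2. For $t=0,\dots,R-1$, use Fact C.2 with fresh coins to select bit $x$ with probability $I_x(F\mid\sigma_t)/K$, and nothing with the remaining probability.
> 3. After each selection, read the selected bit, if any, and add it to $\sigma_t$ to obtain $\sigma_{t+1}$.

Alice can run this algorithm, because computing influences takes no queries. Let $\sigma'_t$ be the assignments obtained by running it for $G$ with the same coins and oracle. Let $\mathcal E_t$ be the event that the first $t$ selections of the two runs agree. On $\mathcal E_t$ we have $\sigma_t=\sigma'_t$.

Fix $(a,b,z)$ and the coins. We use two observations.

- Either of $\sigma_t$ and $\sigma'_t$ determines whether $\mathcal E_t$ holds, since one can replay both runs until their first disagreement.
- Given $\sigma_t$, the oracle is a uniform completion of $\sigma_t$, and likewise for $\sigma'_t$. This is where we use that the keys are independent of $H$.

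**Claim B.3.** $\Pr[\neg\mathcal E_R]\le4R\delta/\rho$.

*Proof.* Fix $t<R$. For $x$ unassigned in $\sigma_t$, let $J_x=\mathbb E[L_xF\cdot L_xG\mid\sigma_t]$. On the completions of $\sigma_t$, the operator $L_x$ is an orthogonal projection. Hence
$$\mathbb E[L_xF\cdot(G-\rho F)\mid\sigma_t]=J_x-\rho I_x(F\mid\sigma_t).$$
Let $s_x$ be the sign of the right-hand side, and define
$$\varphi=\frac{\mathbf 1_{\mathcal E_t}}K\sum_{x\text{ unassigned}}s_xL_xF(H)\in[-1,1].$$

Consider the exploration that runs $t$ steps of Algorithm 2, evaluates $A$, and then re-evaluates $A$ with each bit it read flipped in turn. It reads at most $R+K+K^2$ bits, and it determines every $L_xF(H)$. So its view and $b$ determine $\varphi$. Claim B.2 gives
$$\mathbb E\Big[\mathbf 1_{\mathcal E_t}\sum_x\big|J_x-\rho I_x(F\mid\sigma_t)\big|\Big]\le K\delta,$$
where the sum is over unassigned bits.

The symmetric exploration by Bob gives the same bound with $I_x(G\mid\sigma_t)$ in place of $I_x(F\mid\sigma_t)$. By the triangle inequality,
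$$\mathbb E\Big[\mathbf 1_{\mathcal E_t}\sum_x\big|I_x(F\mid\sigma_t)-I_x(G\mid\sigma_t)\big|\Big]\le\frac{2K\delta}\rho.$$

On $\mathcal E_t$, the $\ell_1$ distance between the next two selection distributions, including the option of selecting nothing, is at most $2/K$ times this sum. Fact C.2 gives $\Pr[\mathcal E_t\setminus\mathcal E_{t+1}]\le4\delta/\rho$. Summing over $t$ proves the claim. ∎

**Claim B.4.** $\mathbb E\operatorname{Var}(G\mid\sigma'_R)\le v/4$.

*Proof.* Let $r_x(\sigma)$ be the probability that Bob's evaluation reads the unassigned bit $x$ on a uniform completion of $\sigma$.

The variance of $G$ is at most twice the probability that two independent completions give different values. Also, $|L_xG|\ge d/2$ whenever $L_xG\ne0$. So Fact C.3 gives
$$\operatorname{Var}(G\mid\sigma)\le\sum_xr_x(\sigma)\Pr[L_xG\ne0\mid\sigma]\le\frac4{d^2}\sum_xr_x(\sigma)I_x(G\mid\sigma).$$

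The potential $\sum_xr_x(\sigma)$ lies in $[0,K]$. Revealing bit $x$ lowers it by $r_x(\sigma)$ in expectation. So step $t$ lowers it in expectation by at least
$$\frac{d^2}{4K}\,\mathbb E\operatorname{Var}(G\mid\sigma'_t).$$
These expected variances do not increase with $t$. Therefore
$$\mathbb E\operatorname{Var}(G\mid\sigma'_R)\le\frac{4K^2}{d^2R}\le\frac v4.\qquad∎$$

*Proof of Theorem 4.* Let $M=\mathbb E[G\mid\sigma'_R]\in[-1,1]$. Correctness gives $\mathbb EG^2\ge v-\varepsilon$. By Claim B.4,
$$\mathbb E[MG]=\mathbb EM^2\ge3v/4-\varepsilon.$$

Bob's run of Algorithm 2 determines $M$. So Claim B.2 gives $\mathbb E[MF]\le\rho\,\mathbb EM^2+\delta$.

Alice's run, together with $b$, determines $\mathbf 1_{\mathcal E_R}M$. Claims B.2 and B.3 then give
$$\delta\ \ge\ \mathbb E[\mathbf 1_{\mathcal E_R}M(G-\rho F)]\ \ge\ (1-\rho^2)\,\mathbb EM^2-\delta-\frac{8R\delta}\rho.$$
Since $\varepsilon\le\delta$, we obtain
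$$\tfrac34(1-\rho^2)v\le\frac{11R\delta}\rho.$$
As $R=O(K^2)$, this is $\delta\ge c/K^2$.

For a PCF, $s$ and $K$ are fixed polynomials. Taking $N=\lceil8sK^4/c^2\rceil$ gives $\varepsilon\ge c/(8K^2)$, which is not negligible. ∎

## C Probabilistic tools

**Fact C.1 (Maximal form of Hoeffding's bound; Hoeffding, 1963).** Let each of $Z_1,\dots,Z_m$ be an average of $N$ independent random variables, each confined to an interval of length $h$. The $Z_i$ may depend on one another. Then
$$\mathbb E\max_i\,(Z_i-\mathbb EZ_i)\le h\sqrt{\frac{\ln m}{2N}}.$$

**Fact C.2 (Correlated sampling; see Holenstein, 2007).** For every finite set there are a random variable $\xi$ and a map $\mathsf{Samp}$ such that, for all distributions $P,P'$ on the set, $\mathsf{Samp}(P,\xi)\sim P$ and
$$\Pr[\mathsf{Samp}(P,\xi)\ne\mathsf{Samp}(P',\xi)]\le\|P-P'\|_1.$$

**Fact C.3 (O'Donnell, Saks, Schramm and Servedio, 2005, for the discrete metric).** Let $G$ be a function on $\{0,1\}^n$, computed by a decision tree that reads bit $x$ of a uniform input with probability $r_x$. For independent uniform $H,H'$,
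$$\Pr[G(H)\ne G(H')]\le\frac12\sum_xr_x\Pr[G(H)\ne G(H^x)].$$
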